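# The Heat Trace on Alexandrov Surfaces with Bounded Integral Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the heat trace of a compact surface with bounded integral curvature and without cusps has an asymptotic expansion up to and including the constant term. This term is $\chi/6$ plus an explicit positive contribution from each conical point and each corner. No further regularity of the curvature measure is assumed. In particular, Kac's three-term formula holds for every bounded convex plane domain, with Dirichlet or Neumann condition, and the formula of McKean and Singer extends to every closed convex surface. On a closed surface we also show that the second heat coefficient exists as a measure.

**Contents.** 1. Introduction. 2. Preliminaries on the conformal factor and the heat kernel. 3. Heat kernel for small curvature measure. 4. Convergence of the heat densities. 5. Appendix.

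## 1. Introduction

In 1966, Kac [Ka] used the heat trace $Z(t)=\sum e^{-\lambda_jt}$ to study which features of a drum can be heard. He found the constant term of $Z(t)$, as $t\to0$, for a class of polygons, and guessed its value for a smooth drum by letting the polygons converge. The smooth formula was proved by McKean and Singer [MS]. Polygons were treated by van den Berg and Srisatkunarajah [BS], and piecewise smooth boundaries by Nursultanov, Rowlett and Sher [NRS] (see also [LR]). We write $Z_D$ and $Z_N$ for the Dirichlet and Neumann traces. In $Z_{D/N}$ the upper sign refers to $Z_D$.

**Theorem 1.1** ([MS], [BS], [NRS]). *Let $\Omega\subset\mathbb C$ be a Jordan domain whose boundary is piecewise smooth, with curvature $\kappa$ and interior angles $\alpha_1,\dots,\alpha_n\in(0,2\pi)$. Then*
$$Z_{D/N}(t)=\frac{|\Omega|}{4\pi t}\mp\frac{|\partial\Omega|}{8\sqrt{\pi t}}+\frac1{12\pi}\int_{\partial\Omega}\kappa\,ds+\sum_i\frac{\pi^2-\alpha_i^2}{24\pi\alpha_i}+o(1).$$

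There is a similar formula for closed surfaces with finitely many conical points [Che].

This leaves a basic question: does the constant term exist for an arbitrary convex domain, or an arbitrary convex surface, and what is it? A convex curve may have a dense set of corners. It may also have no corners and satisfy $\kappa=0$ almost everywhere. To our knowledge, the results available in this generality stop before the constant term. The first two terms are known for Lipschitz domains by Brown [Br], and Frank and Larson [FL] obtained two-term asymptotics for Riesz means with uniform remainders on convex domains. For closed Alexandrov spaces with a lower curvature bound, the leading term is known [AHT]. In this paper we answer the question for all compact surfaces with bounded integral curvature and without cusps.

Let $(\Sigma,g_0)$ be a closed connected smooth Riemannian surface. Let $g=e^{2u}g_0$, where $u\in L^1(\Sigma)$ and
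$$\omega=K(g_0)\,dV_{g_0}-\Delta_{g_0}u$$
is a finite signed measure, the *curvature measure*. The total angle at $p$ is $\theta_p=2\pi-\omega(\{p\})$. We call $(\Sigma,g)$ a *closed Alexandrov surface without cusps* if $\theta_p>0$ for all $p$. By the theorems of Reshetnyak and Huber, these are exactly the closed surfaces of bounded integral curvature with no cusps (see [Tr], [CL]). Boundaries of convex bodies in $\mathbb R^3$ are examples, and so are closed locally CAT($k$) surfaces [CHRT].

Put $dA=e^{2u}dV_{g_0}$. The Laplacian of $g$ is the operator in $L^2(dA)$ associated with the Dirichlet integral on $H^1(\Sigma)$. Its heat kernel with respect to $dA$ is denoted by $p_t$. Our main result is:

**Theorem 1.2.** *Let $(\Sigma,g)$ be a closed Alexandrov surface without cusps. The measures $\big(p_t(x,x)-\frac1{4\pi t}\big)dA$, $0<t\le1$, have bounded total variation. As $t\to0$ they converge weakly to*
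$$\frac{\omega}{12\pi}+\sum_{p\in\Sigma}\frac{(2\pi-\theta_p)^2}{24\pi\theta_p}\,\delta_p .$$
*In particular,*
$$Z(t)=\frac{\operatorname{Area}(\Sigma)}{4\pi t}+\frac{\chi(\Sigma)}6+\sum_{p\in\Sigma}\frac{(2\pi-\theta_p)^2}{24\pi\theta_p}+o(1).$$

The series converges because $\omega$ is finite and $\inf\theta_p>0$.

Theorem 1.2 does not follow by smoothing $g$. Every smooth metric has constant term $\chi/6$, so the smoothing does not commute with $t\to0$.

Following [MS], we treat surfaces with boundary through their doubles. Let $\sigma$ be an isometric involution of $(\Sigma,g_0)$ with $u\circ\sigma=u$. Assume that its fixed set $\Gamma$ is a union of circles dividing $\Sigma$ into two halves $M$ and $\sigma(M)$. We call $(M,g)$ an *Alexandrov surface with boundary, without cusps*. The length element of $\partial M=\Gamma$ is $ds=e^uds_{g_0}$, and the angle of $M$ at $p\in\partial M$ is $\alpha_p=\theta_p/2$.

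**Theorem 1.3.** *For such a surface $(M,g)$,*
$$Z_{D/N}(t)=\frac{\operatorname{Area}(M)}{4\pi t}\mp\frac{|\partial M|}{8\sqrt{\pi t}}+\frac{\chi(M)}6+\sum_{p\in M\setminus\partial M}\frac{(2\pi-\theta_p)^2}{24\pi\theta_p}+\sum_{p\in\partial M}\frac{(\pi-\alpha_p)^2}{24\pi\alpha_p}+o(1).$$

A Jordan domain has *bounded rotation* if its boundary is rectifiable and the tangent angle has bounded variation. Bounded convex domains and the domains of Theorem 1.1 have this property.

**Corollary 1.4.** *Let $\Omega\subset\mathbb C$ be a Jordan domain of bounded rotation whose interior angles $\alpha_p$ are all positive, for instance any bounded convex domain. Then*
$$Z_{D/N}(t)=\frac{|\Omega|}{4\pi t}\mp\frac{|\partial\Omega|}{8\sqrt{\pi t}}+\frac16+\sum_{p\in\partial\Omega}\frac{(\pi-\alpha_p)^2}{24\pi\alpha_p}+o(1).$$
*In particular, either spectrum determines whether a convex domain has $C^1$ boundary.*

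The proof builds on the analysis by which Chen and Li [CL] obtained the global form of Reshetnyak's convergence theorem. They control the metric through its curvature measure in two regimes. Where the measure is small, they use the Brezis–Merle inequality and a comparison of distances. Where it concentrates, they blow up, and the absence of cusps gives geometric decay along annuli. We carry out this scheme for the heat kernel at the length scale $\sqrt t$.

1) Where $|\omega|$ is small, we expand the heat kernel to first order in $\omega$. The surface consists of about $1/t$ cells of size $\sqrt t$, so an error which is merely small on each cell is useless. We need an error which is small *relative to the curvature near the cell* (Proposition 3.3). The obstacle is the harmonic part of the conformal factor. We remove it by a holomorphic change of coordinate, made separately for each cell.

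2) This estimate writes the deviation from the flat heat kernel as an integral of a bounded function against $|\omega|$. The limit can then be computed one point at a time, by blowing up. Atoms produce flat cones, and at all other points only the linear term survives.

For the volume of small balls in place of the heat kernel, Kapovitch, Lytchak and Petrunin [KLP] proved that the corresponding deviation measures on these surfaces are bounded. We do not treat cusps, and we claim no rate for the remainder $o(1)$.

## 2. Preliminaries on the conformal factor and the heat kernel

Throughout, $d$ is the distance of $g$, that is, the infimum of $\int e^uds_{g_0}$ over piecewise smooth curves. Its balls are denoted by $B_s(x)$, and Euclidean discs by $D_r(x)$, with $D_r=D_r(0)$. The positive constants $C,c$ depend only on $(\Sigma,g)$ and the chart in use. Statements about $\sigma$ and $\Gamma$ are to be ignored in the setting of Theorem 1.2.

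### 2.1. The radius function

Every point is the centre of an isothermal chart $D_4$ such that $\omega^+(D_4)\le2\pi(1-\gamma)$ for some $\gamma\in(0,1)$. We require in addition that either the closure of the chart misses $\Gamma$, or $\sigma(z)=\bar z$ in it. In the second case the chart is called *symmetric*. We fix such a chart and write $g=e^{2u}|dz|^2$ there, so that $-\Delta u=\omega$.

Let $\eta_0\in C_0^\infty(D_4)$ be radial and equal to $1$ on $D_3$, and set $\nu=-\Delta(\eta_0u)$. This is a finite signed measure with compact support. On $D_3$ we have $\nu=\omega$ and
$$u(y)=-\frac1{2\pi}\int\log|y-\zeta|\,d\nu(\zeta).$$
This formula defines $u$ outside a set of zero length. In a symmetric chart, $\nu$ is invariant under conjugation.

For $x\in D_2$ and $0<r\le1$ define
$$\ell(x,r)=r\exp\Big(-\frac1{2\pi}\int\log\max\{r,|x-\zeta|\}\,d\nu(\zeta)\Big),\qquad L(z,\zeta)=\log\frac{|z-\zeta|}{\max\{1,|\zeta|\}}.$$
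In the coordinate $z$ given by $y=x+rz\in D_3$, we have
$$g=\ell(x,r)^2e^{2u_{x,r}}|dz|^2,\qquad u_{x,r}(z)=-\frac1{2\pi}\int L\Big(z,\frac{\zeta-x}r\Big)d\nu(\zeta).\tag{2.1}$$

The next lemma contains the forms we need of the Gauss–Bonnet formula, the Brezis–Merle inequality [BM] and the distance estimate in [CL, Lemma 2.2, Proposition 2.3, Lemma 3.4]. We include the proofs. Put $\Lambda=1+|\nu|(\mathbb C)/2\pi$.

**Lemma 2.1.** *Let $x\in D_2$.*

1. *We have $c\le\ell(x,1)\le C$, and $(R/r)^\gamma\le\ell(x,R)/\ell(x,r)\le(R/r)^\Lambda$ for $r\le R\le1$.*
2. *There is $q>1$ such that, if $T\ge1$ and $2Tr\le1$, then $\int_{D_T}e^{2qu_{x,r}}+\int_Ie^{qu_{x,r}}\le C(T)$ for every segment $I\subset\overline{D_T}$.*
3. *Let $r\le\frac12$. Then $d(x,y)\le C\ell(x,r)$ for $y\in\overline{D_r(x)}$, and $d(x,y)\ge c\,\ell(x,r)$ for $y\in\Sigma\setminus D_r(x)$.*
4. *For all $y\in\Sigma$ and $s>0$, $\operatorname{Area}(B_s(y))\le Cs^2$ and $|\Gamma\cap B_s(y)|\le Cs$.*

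*Proof.* (1) The first claim is clear. For almost every $r$,
$$\frac{\partial\log\ell}{\partial\log r}=1-\frac{\omega(D_r(x))}{2\pi}\in[\gamma,\Lambda].$$

(2) Let $|z|\le T$. Then $L(z,\zeta)\le\log(1+T)$ for all $\zeta$, and $|L(z,\zeta)|\le\log2$ for $|\zeta|\ge2T$. For $|\zeta|<2T$ we have $-L(z,\zeta)\le\log(3T/|z-\zeta|)$, and the right side is nonnegative. Since $\nu^+(D_{2Tr}(x))\le2\pi(1-\gamma)$, Jensen's inequality gives
$$e^{u_{x,r}(z)}\le C(T)\int|z-\zeta|^{\gamma-1}d\mu(\zeta)$$
for a probability measure $\mu$. Any $q>1$ with $q(1-\gamma)<1$ will do.

(3) The upper bound follows from (2), by integrating along the segment from $x$ to $y$. For the lower bound we project radially. Let $\hat\nu$ be $\nu$ in the coordinate $z$. For $|z|=s\le1$,
$$u_{x,r}(z)\ge f(s):=-C+\frac1{2\pi}\int\log\frac{|s-|\zeta||}{\max\{1,|\zeta|\}}\,d\hat\nu^-(\zeta),$$
and $\int_0^1f\ge-C$ by Fubini's theorem. Hence a curve from $0$ to $\partial D_1$ has length at least $\ell(x,r)\int_0^1e^f\ge c\,\ell(x,r)$.

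(4) Finitely many of the discs $D_1$ cover $\Sigma$. For small $s$, (3) shows that $B_s(y)\subset D_r(y)$ for some $r$ with $\ell(y,r)\le Cs$. Now apply (2). For larger $s$, use the finiteness of the total area and of $|\Gamma|$, which also follows from (2). ∎

For $x\in D_2$ and small $t$, define $r_t(x)\in(0,\frac12)$ by
$$\ell(x,r_t(x))=\sqrt t .$$
Radius functions of this kind are familiar from the work of Christ [Chr]. By Lemma 2.1(1), $r_t(x)\le Ct^{1/(2\Lambda)}$.

We measure the curvature near $x$ at scale $\sqrt t$ by
$$m_t(x)=t^2+\int_\Sigma W_t(x,y)\,d|\omega|(y),\qquad W_t(x,y)=\Big(1+\frac{d(x,y)}{\sqrt t}\Big)^{-3}.$$
By Lemma 2.1(4), for $T\ge0$,
$$\int_{\{x:\,d(x,y)\ge T\sqrt t\}}W_t(x,y)\,dA(x)\le\frac{Ct}{1+T}.\tag{2.2}$$
Put $N=3\Lambda$. By Lemma 2.1(1) and (3),
$$\Big(1+\frac{|x-y|}{r_t(x)}\Big)^{-N}\le CW_t(x,y)\qquad\text{for }x\in D_2,\ |x-y|<\tfrac12.\tag{2.3}$$

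### 2.2. Uniform estimates for the heat kernel

Since $e^{2u}\in L^q$ with $q>1$, the space $H^1(\Sigma)$ embeds compactly in $L^2(dA)$. Its norm is equivalent to $(\mathcal E(f)+\|f\|_{L^2(dA)}^2)^{1/2}$, where $\mathcal E(f)=\int|\nabla f|^2$. So $\mathcal E$ is a regular, strongly local Dirichlet form with discrete spectrum. By elliptic regularity its eigenfunctions are continuous.

**Lemma 2.2.** *The kernel $p_t$ is continuous, and $p_t(x,y)\le Ct^{-1}e^{-d(x,y)^2/8t}$ for $t\le1$.*

*Proof.* Huber's inequality [Hu] states that $|\partial U|^2\ge2(2\pi-\omega^+(U))\operatorname{Area}(U)$ for smooth Jordan domains $U$ in a chart. Filling in holes and using the coarea formula, we get
$$\|f\|_{L^2(dA)}\le C\int|\nabla f|e^u\,dz\qquad\text{for }f\in C_0^\infty(D_4).$$
Apply this to $f^2$ and use a partition of unity. With norms taken in $dA$, this gives $\|f\|_4^4\le C\|f\|_2^2(\mathcal E(f)+\|f\|_2^2)$ on $\Sigma$. Hölder's inequality then yields the Nash inequality
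$$\|f\|_2^4\le C(\mathcal E(f)+\|f\|_2^2)\|f\|_1^2.$$
By [CKS, Theorem 3.25], this inequality implies that, for $t\le1$,
$$p_t(x,y)\le Ct^{-1}\exp\big(-|\psi(x)-\psi(y)|+2t\tau^2\big)$$
almost everywhere, for every continuous $\psi\in H^1$ with $|\nabla\psi|\le\tau e^u$.

The case $\psi=0$ shows that the eigenfunction expansion of $p_t$ converges uniformly, so $p_t$ is continuous. The function $d(x,\cdot)$ is continuous by Lemma 2.1. Its increment along any segment is at most the integral of $e^u$, so $|\nabla d(x,\cdot)|\le e^u$. Take $\psi=\tau d(x,\cdot)$ and $\tau=d(x,y)/4t$. ∎

We will study the two *heat densities*
$$a_t(x)=p_t(x,x)-\frac1{4\pi t},\qquad b_t(x)=p_t(x,\sigma x)-\frac1{4\sqrt{\pi t}}\int_\Gamma p_{t/4}(x,y)\,ds(y).$$
The second is designed to vanish identically in the flat plane. Indeed, if $h_s(z)=(4\pi s)^{-1}e^{-|z|^2/4s}$, then
$$h_1(x-\bar x)=\frac1{4\sqrt\pi}\int_{\mathbb R}h_{1/4}(x-y)\,dy.\tag{2.4}$$
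The Neumann and Dirichlet eigenfunctions of $M$ are the even and odd eigenfunctions of $\Sigma$. Since $\int p_t(x,y)\,dA(x)=1$,
$$\int_\Sigma a_t\,dA=Z(t)-\frac{\operatorname{Area}(\Sigma)}{4\pi t},\qquad\int_\Sigma b_t\,dA=Z_N(t)-Z_D(t)-\frac{|\Gamma|}{4\sqrt{\pi t}}.\tag{2.5}$$

Lemmas 2.1(4) and 2.2 give, for $T\ge0$ and $t\le1$,
$$\sqrt t\int_{\Gamma\setminus B_{T\sqrt t}(x)}p_{t/4}(x,y)\,ds(y)\le Ce^{-cT^2}.\tag{2.6}$$
As $d(x,\sigma x)\ge d(x,\Gamma)$, it follows that
$$|ta_t(x)|\le C,\qquad|tb_t(x)|\le Ce^{-c\,d(x,\Gamma)^2/t}.\tag{2.7}$$

## 3. Heat kernel for small curvature measure

### 3.1. First variation of the Euclidean heat kernel

For a function $f$ on $\mathbb C$, set
$$\mathcal P_s[f](x,y)=-2\,\partial_s\int_0^s\!\!\int_{\mathbb C}h_{s-\tau}(x-z)f(z)h_\tau(z-y)\,dz\,d\tau .$$
Formally, this is the derivative at $\varepsilon=0$ of the heat kernel of $e^{2\varepsilon f}|dz|^2$. The corresponding variations of $a_1$ and $b_1$ are
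$$\mathcal A_x[f]=\mathcal P_1[f](x,x),$$
$$\mathcal B_x[f]=\mathcal P_1[f](x,\bar x)-\frac1{4\sqrt\pi}\int_{\mathbb R}\big(\mathcal P_{1/4}[f](x,y)+h_{1/4}(x-y)f(y)\big)dy .$$
We call $f$ *even* if $f(\bar z)=f(z)$. The following lemma says that these variations depend only on the curvature near $x$. It is proved in the Appendix.

**Lemma 3.1.** *There are continuous functions $K^a,K^b$ on $\mathbb C\times\mathbb C$ with the following properties.*

1. *If $f$ has compact support and $\mu=-\Delta f$ is a finite signed measure, then $\mathcal A_x[f]=\int K^a(x,\zeta)\,d\mu(\zeta)$. If $f$ is also even, then $\mathcal B_x[f]=\int K^b(x,\zeta)\,d\mu(\zeta)$.*
2. *$K^a$ is invariant under all translations, and $K^b$ under real translations. For every $n$,*
$$|K^a(x,\zeta)|\le C_n(1+|x-\zeta|)^{-n},\qquad|K^b(x,\zeta)|\le C_n(1+|x-\zeta|+|\operatorname{Im}x|)^{-n}.$$
3. $\int_{\mathbb C}K^a(x,0)\,dx=\frac1{12\pi}$.

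Let $\mathcal C=\{1+\tau e^{\pm3\pi i/4}:\tau\ge0\}$, oriented upwards. For $\lambda\in\mathcal C$, let $G^0_\lambda(z)=\frac1{2\pi}K_0(\sqrt\lambda|z|)$ be the fundamental solution of $-\Delta+\lambda$, where $K_0$ is the modified Bessel function. Write $\log^-=\max\{0,-\log\}$. Uniformly in $\lambda\in\mathcal C$,
$$|G_\lambda^0(z)|\le C(1+\log^-|z|)e^{-c|z|},\qquad|\nabla G_\lambda^0(z)|\le Ce^{-c|z|}\ \text{ for }|z|\ge1.\tag{3.1}$$
Since $G^0_\lambda$ is the Laplace transform of $h_s$, for compactly supported $f\in L^4$ we have
$$\mathcal P_s[f](x,y)=\frac1{2\pi i}\int_{\mathcal C}e^{\lambda s}\Big(-2\lambda\int G_\lambda^0(x-z)f(z)G_\lambda^0(z-y)\,dz\Big)d\lambda.\tag{3.2}$$
In particular,
$$|\mathcal P_s[f](x,y)|\le C\|f\|_{L^4}e^{-c|x-y|}\qquad\text{for }s\in[\tfrac14,1].\tag{3.3}$$

### 3.2. A perturbation lemma

Let $p'_s=t\,p_{ts}$ be the heat kernel of $(\Sigma,t^{-1}g)$, where $t\le1$.

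**Lemma 3.2.** *Suppose that $(\Sigma,t^{-1}g)$ contains a conformal disc $D_R$, $R\ge16$, on which the metric is $e^{2v}|dw|^2$. Assume that, for some $\varepsilon\le1$,*
$$\|ve^{2|v|}\|_{L^4(D_R)}\le\varepsilon,\qquad\|v^2e^{2|v|}\|_{L^4(D_R)}\le\varepsilon^2 .$$
*Let $\eta\in C_0^\infty(D_R)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $D_{R/2}$. Then for $x,y\in D_{R/4}$ and $s\in[\frac14,1]$,*
$$\big|p'_s(x,y)-h_s(x-y)-\mathcal P_s[\eta v](x,y)\big|\le C(\varepsilon^2+e^{-cR}).$$

*Proof.* Let $(\lambda_j,\varphi_j)$ be the eigenvalues and orthonormal eigenfunctions of $t^{-1}g$. Fix $y\in D_{R/4}$ and $\lambda\in\mathcal C$, and put
$$G=\sum_j(\lambda+\lambda_j)^{-1}\varphi_j(y)\varphi_j.$$
We have $|\lambda+\lambda_j|\ge c(1+\lambda_j)$. By Lemma 2.2, $p'_s(y,y)\le C\max\{1,1/s\}$. Hence, with the norm taken for the area measure of $t^{-1}g$,
$$\|G\|_{L^2}^2\le C\sum_j\frac{\varphi_j(y)^2}{(1+\lambda_j)^2}=C\int_0^\infty se^{-s}p'_s(y,y)\,ds\le C.$$

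Set $V=e^{2v}-1$. In Euclidean norms on $D_R$,
$$\|Ge^v\|_2\le C,\quad\|V\|_4+\|Ve^{-v}\|_4\le C\varepsilon,\quad\|V-2v\|_4\le C\varepsilon^2,\quad\|e^{-v}\|_2\le CR.$$
Thus $\|G\|_1\le CR$. Also, $C_0^\infty(D_R)$ lies in the domain of the Laplacian, so $(-\Delta+\lambda)G=\delta_y-\lambda VG$ in $D_R$.

Choose $\eta_1\in C_0^\infty(D_R)$ equal to $1$ on $D_{R-1}$, with $\|\eta_1\|_{C^2}\le C$. Then
$$(-\Delta+\lambda)(\eta_1G)=\delta_y-\lambda V\eta_1G-2\operatorname{div}(G\nabla\eta_1)+G\Delta\eta_1 .$$
Convolve with $G^0_\lambda$ and use (3.1). For almost every $x\in D_{R/2}$ we obtain
$$G(x)=G^0_\lambda(x-y)-\lambda\int G^0_\lambda(x-z)(V\eta_1G)(z)\,dz+O(e^{-cR}).\tag{3.4}$$
The integral is at most $C\|G_\lambda^0\|_4\|Ve^{-v}\|_4\|Ge^v\|_2\le C\varepsilon$. Therefore
$$|G-G_\lambda^0(\cdot-y)|\le C(|\lambda|\varepsilon+e^{-cR})\qquad\text{on }D_{R/2}.$$

Now let $x\in D_{R/4}$ in (3.4). The part $|z|\ge R/2$ of the integral is $O(e^{-cR})$. On $D_{R/2}$ we replace $G$ by $G^0_\lambda(\cdot-y)$, and then $V$ by $2v$. Hölder's inequality gives
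$$G(x)=G^0_\lambda(x-y)-2\lambda\int G^0_\lambda(x-z)(\eta v)(z)G^0_\lambda(z-y)\,dz+O\big(|\lambda|^2(\varepsilon^2+e^{-cR})\big).$$
Multiply by $e^{\lambda s}/2\pi i$ and integrate over $\mathcal C$. By (3.2) the assertion holds for almost every $x$, and hence for every $x$ by continuity. ∎

### 3.3. Linearization in the curvature measure

From now on, $(\rho_t,K)$ stands for either $(a_t,K^a)$ or $(b_t,K^b)$. For $x\in D_1$ define
$$k_t(x,y)=K\Big(\frac x{r_t(x)},\frac y{r_t(x)}\Big)\qquad\text{if }y\in D_{1/2}(x),$$
and $k_t(x,y)=0$ for all other $y\in\Sigma$. If $\rho_t=b_t$ and the chart is not symmetric, we put $k_t=0$. By (2.3) and Lemma 3.1(2),
$$|k_t(x,y)|\le CW_t(x,y).\tag{3.5}$$

The main result of this section is:

**Proposition 3.3.** *There is a bounded function $\Psi$, with $\Psi(m)\to0$ as $m\to0$, such that for $x\in D_1$ and small $t$,*
$$\Big|t\rho_t(x)-\int_\Sigma k_t(x,y)\,d\omega(y)\Big|\le m_t(x)\,\Psi(m_t(x)).$$

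*Proof.* Write $m=m_t(x)$ and $r=r_t(x)$. By (2.7) and (3.5), the left side is at most $C(1+m)$. So it suffices to show that it is $o(m)$ as $m\to0$, uniformly in $x$ and $t$.

Set $R=m^{-1/(50\Lambda)}$. Since $m\ge t^2$ and $r\le Ct^{1/(2\Lambda)}$, both $R^3r$ and $R\sqrt t$ tend to $0$ with $m$.

**Step 1.** We dispose of the case where $\rho_t=b_t$ and $x$ is far from $\Gamma$. Suppose that the chart is not symmetric, or that $|\operatorname{Im}x|>Rr/8$. By Lemma 2.1, $d(x,\Gamma)\ge cR^\gamma\sqrt t$. Hence $tb_t(x)=o(m)$ by (2.7). Lemma 3.1(2) and (2.3) give $|k_t|\le CR^{-1}W_t$, so the integral is $o(m)$ too.

In the remaining cases, put $x_0=x$ if $\rho_t=a_t$, and $x_0=\operatorname{Re}x$ if $\rho_t=b_t$. We use the coordinate $z=(y-x_0)/r$. In it, $x$ becomes a point $\xi$ with $|\xi|\le R/8$, and $\nu$ becomes a measure $\hat\nu$. By (2.3),
$$\int_{|\zeta-\xi|<1/(2r)}(1+|\zeta-\xi|)^{-N}d|\hat\nu|\le Cm,\qquad\varepsilon_0:=|\hat\nu|(D_{R^3})\le CR^{3N}m.\tag{3.6}$$

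**Step 2.** We remove the harmonic part of the conformal factor. By (2.1), $t^{-1}g=e^{2U}|dz|^2$, where
$$U(z)=-\frac1{2\pi}\int L(z-\xi,\zeta-\xi)\,d\hat\nu(\zeta).$$
Write $U=U_1+U_2$, where $U_1$ is the contribution of $|\zeta|<R^3$.

On $D_{4R}$, the function $U_2$ is harmonic and $|U_2|\le CR^{-2}$. So $U_2=\operatorname{Re}\Phi$, with $\Phi$ holomorphic, $\Phi(0)$ real, and $|\Phi|\le CR^{-2}$ on $D_{2R}$. Let $F(z)=\int_0^ze^\Phi$. Then
$$|F'-1|\le CR^{-2},\qquad|F(z)-z|\le C/R\qquad\text{on }D_{2R}.$$
Thus $F$ is injective on $D_{2R}$, and its image contains $D_R$. In the coordinate $w=F(z)\in D_R$,
$$t^{-1}g=e^{2v}|dw|^2,\qquad v=U_1\circ F^{-1},\qquad-\Delta v=F_*\hat\nu .$$
If $\rho_t=b_t$, then $U_1$ and $U_2$ are even. In that case $F$ commutes with conjugation and $v$ is even.

**Step 3.** We estimate $v$. We have $|U_1|\le\varepsilon_0\Theta$, where $\Theta(z)$ is the average of $\frac1{2\pi}|L(z-\xi,\zeta-\xi)|$ with respect to a probability measure in $\zeta$. For $z\in D_{2R}$,
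$$e^{|L(z-\xi,\zeta-\xi)|}\le CR(1+|z-\zeta|^{-1}).$$
Jensen's inequality therefore gives
$$\int_{D_{2R}}e^\Theta\le CR^3,\qquad\int_{-2R}^{2R}e^\Theta\le CR^2 .$$
As $\varepsilon_0$ is small, $|U_1|^je^{2|U_1|}\le C\varepsilon_0^je^{\Theta/4}$ for $j=1,2$. Hence Lemma 3.2 applies with $\varepsilon=CR\varepsilon_0$. Moreover,
$$\int_{-R}^R\big(|v|+|e^v-1|\big)\le CR\varepsilon,\qquad\int_{-R}^R|e^v-1-v|\le C\varepsilon^2.\tag{3.7}$$
By (3.6) and the choice of $R$,
$$R^2\varepsilon^2\le CR^{6N+4}m^2\le Cm^{3/2}.$$

**Step 4.** Let $w_0=F(\xi)\in D_{R/6}$. Take the cutoff $\eta$ in Lemma 3.2 to be radial, with $\|\eta\|_{C^2}\le C$. That lemma gives at once
$$ta_t(x)=\mathcal A_{w_0}[\eta v]+o(m)\qquad\text{when }\rho_t=a_t.$$

Now let $\rho_t=b_t$. The points of $\Gamma$ outside the interval $[-R/4,R/4]$ of the $w$-plane have distance at least $cR^\gamma\sqrt t$ from $x$. By (2.6),
$$tb_t(x)=p'_1(w_0,\bar w_0)-\frac1{4\sqrt\pi}\int_{-R/4}^{R/4}p'_{1/4}(w_0,y)e^{v(y)}dy+o(m).$$
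Insert Lemma 3.2 and expand $e^v$. By (3.3) and (3.7), the integral equals
$$\int_{-R/4}^{R/4}\big(h_{1/4}(w_0-y)(1+v(y))+\mathcal P_{1/4}[\eta v](w_0,y)\big)dy+O(R\varepsilon^2+e^{-cR}).$$
After replacing $v$ by $\eta v$, we may extend the integration to $\mathbb R$ at a cost $O(e^{-cR})$. The terms of order zero cancel by (2.4). Thus
$$tb_t(x)=\mathcal B_{w_0}[\eta v]+o(m).$$

**Step 5.** We return to the coordinate $z$. The measure $-\Delta(\eta v)$ differs from $\eta F_*\hat\nu$ by $-(2\nabla\eta\cdot\nabla v+v\Delta\eta)\,dw$. This difference is supported in $\{|w|\ge R/2\}$, and its total variation is at most $CR^3\varepsilon_0$. By Lemma 3.1(1) and (2),
$$t\rho_t(x)=\int\eta(F(\zeta))\,K(F(\xi),F(\zeta))\,d\hat\nu(\zeta)+o(m),$$
where the integrand is zero outside $F^{-1}(D_R)$. On the other hand, by translation invariance,
$$\int_\Sigma k_t(x,y)\,d\omega(y)=\int_{|\zeta-\xi|<1/(2r)}K(\xi,\zeta)\,d\hat\nu(\zeta).$$
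In view of (3.6), it remains to check that
$$(1+|\zeta-\xi|)^N\,\big|\eta(F(\zeta))K(F(\xi),F(\zeta))-K(\xi,\zeta)\big|\to0$$
uniformly as $R\to\infty$. For $|\zeta-\xi|\ge T$, this quantity is at most $C/T$, by the decay of $K$. For $|\zeta-\xi|\le T$ and large $R$, we have $\eta(F(\zeta))=1$ and $|F-\mathrm{id}|\le C/R$. Finally, $K$ is uniformly continuous by Lemma 3.1(2). This completes the proof. ∎

## 4. Convergence of the heat densities

### 4.1. Blow-up at a point

Let $C_\theta$ be the flat cone $(\mathbb C,|z|^{2\beta}|dz|^2)$ of angle $\theta=2\pi(1+\beta)>0$, with the reflection $z\mapsto\bar z$. Denote its area measure by $dA_\theta$, its heat kernel by $p^\theta_s$, and its heat densities at time $1$ by $a^\theta$ and $b^\theta$.

**Lemma 4.1.** *Fix $y\in D_2$ and $z\in\mathbb C$. Put $\theta=\theta_y$, $r=r_t(y)$ and $x=y+rz$. As $t\to0$:*

1. *$e^{2u_{y,r}}\to|\cdot|^{2\beta}$ in $L^1_{\rm loc}(\mathbb C)$, and $e^{u_{y,r}}\to|\cdot|^\beta$ in $L^1_{\rm loc}(\mathbb R)$.*
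2. *If $\omega(\{y\})=0$, then $r_t(x)/r\to1$.*
3. *$ta_t(x)\to a^\theta(z)$. Moreover, $tb_t(x)\to b^\theta(z)$ if $y\in\Gamma$, and $tb_t(x)\to0$ if $y\notin\Gamma$.*

*Proof.* (1) In (2.1), the atom at $y$ contributes exactly $\beta\log|\cdot|$. The norm of $L(\cdot,\zeta)$ in $L^1(D_T)$, or in $L^1(-T,T)$, is bounded in $\zeta$ and tends to $0$ as $\zeta\to\infty$. By dominated convergence, the rest of $\nu$ contributes a term tending to $0$ in both spaces. Lemma 2.1(2) provides the uniform integrability needed to exponentiate.

(2) The function
$$\zeta\mapsto\log\frac{\max\{r,|x-\zeta|\}}{\max\{r,|y-\zeta|\}}$$
is bounded by $\log(1+|z|)$ in absolute value, and tends to $0$ for $\zeta\ne y$. Hence $\ell(x,r)/\sqrt t\to1$. Now use Lemma 2.1(1).

(3) Let $p'_s(z_1,z_2)=t\,p_{ts}(y+rz_1,y+rz_2)$. Lemma 2.2 and the eigenfunction expansion give $p'_s\le C/s$ and $|\partial_sp'_s|\le C/s^2$ for $s\le1/t$. In each space variable,
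$$\Delta p'_s=e^{2u_{y,r}}\partial_sp'_s,$$
and the right side is bounded in $L^q_{\rm loc}$. By elliptic estimates, every sequence $t\to0$ has a subsequence along which $p'$ converges locally uniformly on $(0,\infty)\times\mathbb C^2$. Call the limit $p^\infty$.

Let $f\in C_0(\mathbb C)$ have compact support, and let $\lambda>0$. The function
$$f_t=\int_0^\infty e^{-\lambda s}\int p'_s(\cdot,z_2)f(z_2)e^{2u_{y,r}(z_2)}dz_2\,ds$$
is bounded by $\|f\|_\infty/\lambda$ and solves $\Delta f_t=e^{2u_{y,r}}(\lambda f_t-f)$. By (1), it converges pointwise to the same expression $f_\infty$, formed with $p^\infty$ and $dA_\theta$. So $f_\infty$ is a bounded solution of
$$\Delta f_\infty=|\cdot|^{2\beta}(\lambda f_\infty-f)\qquad\text{on }\mathbb C.$$
Such a solution is unique. Indeed, the square of the difference of two solutions is a bounded subharmonic function on $\mathbb C$, hence constant, and the equation forces the constant to be zero. Therefore $f_\infty$ is the resolvent of $C_\theta$ applied to $f$. By uniqueness of Laplace transforms, $p^\infty=p^\theta$.

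This proves the claim for $a_t$. For $b_t$ and $y\in\Gamma$, we also use (1) on $\mathbb R$ and the tail estimate (2.6). For $y\notin\Gamma$, we use (2.7). ∎

### 4.2. The limit measures

Let $\omega_c$ be the nonatomic part of $\omega$, and put $c_*=\int_{\mathbb C}K^b(z,0)\,dz$. This is a universal constant.

**Proposition 4.2.** *The measures $a_t\,dA$ and $b_t\,dA$, $0<t\le1$, have bounded total variation. As $t\to0$,*
$$a_t\,dA\rightharpoonup\frac{\omega_c}{12\pi}+\sum_p\frac{4\pi^2-\theta_p^2}{24\pi\theta_p}\,\delta_p,\qquad b_t\,dA\rightharpoonup c_*\,\omega_c|_\Gamma .$$

*Proof.* By a partition of unity, it suffices to test against a continuous function $\psi$ with compact support in the disc $D_1$ of a chart.

**Step 1.** We write the density as an integral against $|\omega|$. For $x\in D_1$ set
$$Q_t(x)=\frac1{m_t(x)}\Big(t\rho_t(x)-\int k_t(x,y)\,d\omega(y)\Big),$$
$$J_t(x,y)=\varsigma(y)k_t(x,y)+Q_t(x)W_t(x,y),$$
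where $\varsigma=d\omega/d|\omega|$ takes the values $\pm1$. By the definition of $m_t$,
$$t\rho_t(x)=t^2Q_t(x)+\int_\Sigma J_t(x,y)\,d|\omega|(y).\tag{4.1}$$
By Proposition 3.3 and (3.5),
$$|Q_t|\le\Psi(m_t)\le C,\qquad|J_t|\le CW_t.$$
Together with (2.2), this bounds the total variations for small $t$. For the other $t\le1$, use (2.7). We also obtain
$$\int\psi\rho_t\,dA=\int_\Sigma I_t(y)\,d|\omega|(y)+O(t),\qquad I_t(y)=\frac1t\int\psi(x)J_t(x,y)\,dA(x),$$
with $|I_t|\le C\|\psi\|_\infty$. By dominated convergence, it suffices to find the limit of $I_t(y)$ for each fixed $y$.

**Step 2.** If $y\notin\operatorname{supp}\psi$, the limit is $0$ by (2.2). So let $y\in D_1$, and substitute $x=y+r_t(y)z$. Then $t^{-1}dA=e^{2u_{y,r_t(y)}}dz$.

By (2.2) and Lemma 2.1, the contribution to $I_t(y)$ from outside $\{|z|\le T\}$ is small for large $T$, uniformly for small $t$. On $\{|z|\le T\}$ the integrand is bounded, and the area densities converge in $L^1$ by Lemma 4.1(1). Hence, if $J_t(x,y)\to J(z)$ for every $z$, then $J\in L^1(dA_{\theta_y})$ and
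$$I_t(y)\to\psi(y)\int_{\mathbb C}J\,dA_{\theta_y}.$$
For fixed $z$ we have $x\to y$. So, by dominated convergence,
$$\int_{\Sigma\setminus\{y\}}W_t(x,y')\,d|\omega|(y')\to0.\tag{4.2}$$
There are two cases.

*Case 1: $\omega(\{y\})=0$.* By (4.2), $m_t(x)\to0$, and so $Q_t(x)\to0$. Lemmas 3.1 and 4.1(2) give
$$J(z)=\varsigma(y)K(z,0),$$
except when $\rho_t=b_t$ and $y\notin\Gamma$, where $J=0$. Thus $I_t(y)$ tends to $\varsigma(y)\psi(y)/12\pi$ for $a_t$, and to $c_*\varsigma(y)\psi(y)\mathbf 1_\Gamma(y)$ for $b_t$.

*Case 2: $\omega(\{y\})\ne0$.* By (4.1) and (4.2),
$$|\omega|(\{y\})\,J_t(x,y)=t\rho_t(x)+o(1).$$
The limit of the right side is given by Lemma 4.1(3). With $\theta=\theta_y$, it follows that $|\omega|(\{y\})I_t(y)$ tends to $\psi(y)\int a^\theta dA_\theta$ for $a_t$. For $b_t$, it tends to $\psi(y)\int b^\theta dA_\theta$ if $y\in\Gamma$, and to $0$ otherwise. By Section 5.2,
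$$\int a^\theta dA_\theta=\frac{4\pi^2-\theta^2}{24\pi\theta},\qquad\int b^\theta dA_\theta=0.$$

Integrating these limits against $|\omega|$ completes the proof. ∎

*Proof of Theorem 1.2.* We have
$$\frac{4\pi^2-\theta^2}{24\pi\theta}=\frac{2\pi-\theta}{12\pi}+\frac{(2\pi-\theta)^2}{24\pi\theta}.$$
So the first limit in Proposition 4.2 is the asserted measure. The trace formula follows from (2.5) and $\omega(\Sigma)=2\pi\chi(\Sigma)$. ∎

### 4.3. Surfaces with boundary and plane domains

*Proof of Theorem 1.3.* By (2.5) and Proposition 4.2,
$$Z_N(t)-Z_D(t)=\frac{|\partial M|}{4\sqrt{\pi t}}+c_*\,\omega_c(\Gamma)+o(1).$$
We determine $c_*$ from the flat unit disc. Its double is the Riemann sphere with the metric $\max\{1,|z|\}^{-4}|dz|^2$, for which $\omega_c(\Gamma)=4\pi$. By the smooth case of Theorem 1.1, the two traces of the disc have the same constant term. Hence $c_*=0$.

The sum $Z_N+Z_D$ is the heat trace of $\Sigma$, which is given by Theorem 1.2. We have $\operatorname{Area}(\Sigma)=2\operatorname{Area}(M)$ and $\chi(\Sigma)=2\chi(M)$. Each interior point of $M$ occurs twice in $\Sigma$. A boundary point contributes $(\pi-\alpha_p)^2/(12\pi\alpha_p)$. Solving for $Z_N$ and $Z_D$ gives the theorem. ∎

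*Proof of Corollary 1.4.* Let $f:D_1\to\Omega$ be conformal. By Paatero's representation (see [Po, §3.6]),
$$\log|f'(z)|=\log|f'(0)|-\frac1\pi\int_{\partial D_1}\log|z-\zeta|\,d\tau(\zeta).$$
Here $\tau$ is the pullback of the turning measure of $\partial\Omega$. It is a finite signed measure with total mass $2\pi$, and $\tau(\{\zeta\})=\pi-\alpha_{f(\zeta)}$.

Define $u$ on all of $\mathbb C$ by the right side. Since $\tau$ has total mass $2\pi$, the metric $e^{2u}|dz|^2$ is invariant under $z\mapsto1/\bar z$ and extends smoothly to $\infty$. Its curvature measure is $2\tau$, so it has no cusps.

The map $f$ identifies the area, the boundary length and the Dirichlet integral of $M=\overline{D_1}$ with those of $\Omega$. As $e^{2u}\in L^q$ for some $q>1$, it also identifies the Dirichlet and Neumann form domains. Now apply Theorem 1.3.

Finally, the constant term equals $1/6$ exactly when $\alpha_p=\pi$ for all $p$. For a convex domain this means that the boundary is $C^1$. ∎

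## 5. Appendix

### 5.1. Proof of Lemma 3.1

For $\vartheta\in(0,1)$ put $\hat\vartheta=\vartheta(1-\vartheta)$ and $z_\vartheta=y+\vartheta(x-y)$. The Brownian bridge identity
$$h_{(1-\vartheta)s}(x-z)\,h_{\vartheta s}(z-y)=h_s(x-y)\,h_{\hat\vartheta s}(z-z_\vartheta)$$
gives
$$\mathcal P_s[f](x,y)=-h_s(x-y)\int_0^1\Big(\frac{|x-y|^2}{2s}\,h_{\hat\vartheta s}*f+2\hat\vartheta s\,\Delta h_{\hat\vartheta s}*f\Big)(z_\vartheta)\,d\vartheta.\tag{5.1}$$
This formula also makes sense for polynomials and logarithmic potentials.

**Step 1.** Taking $x=y$ and $s=1$ in (5.1), we get $\mathcal A_x[f]=\int K^a(x,\zeta)\,d\mu(\zeta)$ with
$$K^a(x,\zeta)=\frac1{2\pi}\int_0^1\hat\vartheta\,h_{\hat\vartheta}(x-\zeta)\,d\vartheta=\frac1{8\pi^2}\int_0^1e^{-|x-\zeta|^2/4\h\vartheta}\,d\vartheta .$$
This kernel is continuous and has Gaussian decay. Its integral is $\frac1{2\pi}\int_0^1\hat\vartheta\,d\vartheta=\frac1{12\pi}$.

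**Step 2.** We show that $\mathcal B_x$ annihilates even harmonic polynomials. Such a polynomial is $f=\operatorname{Re}P'$, where $P$ is a polynomial with real coefficients. Since $h_s*f=f$, formula (5.1) becomes
$$\mathcal P_s[f](x,y)=-\frac{|x-y|^2}{2s}h_s(x-y)\int_0^1f(z_\vartheta)\,d\vartheta=\nabla h_s(x-y)\cdot\big(P(x)-P(y)\big),$$
where complex numbers are viewed as vectors.

Hence $\mathcal P_1[f](x,\bar x)$ is the derivative of the left side of (2.4) in the direction $P(x)$. For real $y$,
$$\mathcal P_{1/4}[f](x,y)+h_{1/4}(x-y)f(y)=\nabla h_{1/4}(x-y)\cdot P(x)+\frac d{dy}\big(h_{1/4}(x-y)P(y)\big).$$
So the integral term in $\mathcal B_x[f]$ is the derivative of the right side of (2.4) in the same direction. Thus $\mathcal B_x[f]=0$.

**Step 3.** By (5.1), $\mathcal B_x[f]=\int f\,d\beta_x$ for a finite signed measure $\beta_x$. Put $x_0=\operatorname{Re}x$. For every $n$, and uniformly in $\zeta$,
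$$\int(1+|z-x_0|)^n(1+\log^-|z-\zeta|)\,d|\beta_x|(z)\le C_ne^{-|\operatorname{Im}x|^2/2}.\tag{5.2}$$
To see this, use the two bounds
$$h_\tau+\tau|\Delta h_\tau|\le Ch_{2\tau},\qquad h_{2\tau}*\log^-|\cdot|\le C(1+|\log\tau|),$$
and the integrability of $|\log\hat\vartheta|$ on $(0,1)$. The factors $h_1(x-\bar x)$ and $h_{1/4}(x-y)$ supply the Gaussian decay. The term $h_{1/4}(x-y)f(y)$ is controlled because $\log^-|y-\zeta|$ is integrable on $\mathbb R$, uniformly in $\zeta$.

Define
$$K^b(x,\zeta)=\mathcal B_x[E_\zeta],\qquad E_\zeta(z)=-\frac1{4\pi}\big(\log|z-\zeta|+\log|z-\bar\zeta|\big).$$
The same bounds and dominated convergence show that $K^b$ is continuous. It is clearly invariant under real translations. If $f$ is even and compactly supported, then $f=\int E_\zeta\,d\mu(\zeta)$. So (1) follows from Fubini's theorem.

It remains to prove the decay. Put $s=|\zeta-x_0|$. If $s\le1$, then (5.2) gives $|K^b|\le Ce^{-|\operatorname{Im}x|^2/2}$. If $s>1$, the Taylor polynomial of $E_\zeta$ of degree $n-1$ at $x_0$ is even and harmonic. It differs from $E_\zeta(z)$ by at most
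$$C_n\frac{(1+|z-x_0|)^n}{s^n}\big(1+\log s+\log^-|z-\zeta|+\log^-|z-\bar\zeta|\big).$$
By Step 2 and (5.2),
$$|K^b(x,\zeta)|\le C_ns^{-n}(1+\log s)\,e^{-|\operatorname{Im}x|^2/2}.$$
Since $n$ is arbitrary, (2) follows. ∎

### 5.2. Flat cones

The identity
$$\int_{C_\theta}\Big(p_1^\theta(z,z)-\frac1{4\pi}\Big)dA_\theta=\frac1{12}\Big(\frac{2\pi}\theta-\frac\theta{2\pi}\Big)=\frac{4\pi^2-\theta^2}{24\pi\theta}$$
is classical and holds for every $\theta>0$; see [Che] and [Ko].

For $b^\theta$, use geodesic polar coordinates $(r,\varphi)$, with $\varphi\in\mathbb R/\theta\mathbb Z$. The reflection is $\varphi\mapsto-\varphi$, and its fixed set consists of the rays $\varphi=0$ and $\varphi=\theta/2$. Separation of variables gives (see [Che])
$$p_s^\theta=\frac1\theta\sum_{j\in\mathbb Z}q_{j,s}(r,r')\,e^{2\pi ij(\varphi-\varphi')/\theta},\qquad q_{j,s}(r,r')=\frac1{2s}e^{-(r^2+r'^2)/4s}I_{2\pi|j|/\theta}\Big(\frac{rr'}{2s}\Big),$$
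where $I_\mu$ is the modified Bessel function. Only the mode $j=0$ survives integration in $\varphi$, so
$$\int_0^\theta b^\theta(r,\varphi)\,d\varphi=q_{0,1}(r,r)-\frac1{2\sqrt\pi}\int_0^\infty q_{0,1/4}(r,r')\,dr'.$$
The right side does not depend on $\theta$. For $\theta=2\pi$ it vanishes by (2.4). In Case 2 of the proof of Proposition 4.2, $b^\theta$ is known to be integrable. Hence $\int b^\theta dA_\theta=0$.
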